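\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{parskip}
\usepackage{enumitem}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{An Erd\H{o}s--Stone theorem for clique minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thomason showed that the average degree needed to force a $K_t$ minor is $(\alpha+o(1))t\sqrt{\ln t}$, where $\alpha=0.638\dotsc$. We determine the corresponding constant in every hereditary class of graphs. It is $\alpha\sqrt{1-1/r}$, where $r$ is largest such that the class contains all $r$-colourable graphs. It follows that the constant for forcing a bipartite $K_t$ minor in an arbitrary graph is $\sqrt2\alpha$. These results come from a structure theorem which describes graphs with no $K_t$ minor up to $o(t\sqrt{\ln t})$ edges per vertex. We also prove a conjecture of Wales on bipartite topological minors.
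\end{abstract}

\maketitle

\section{Introduction}

The Erd\H{o}s--Stone theorem \cite{ES} says that a graph with no copy of a fixed $(r+1)$-chromatic graph has at most a proportion $1-1/r+o(1)$ of all possible edges. What is the effect of the same restriction on a graph with no large clique minor\footnote{A graph has a $K_t$ minor if it contains $t$ disjoint connected sets of vertices with an edge between every two of them. The Hadwiger number is the largest such $t$.}?

Throughout, we write
\[
D=t\sqrt{\ln t},\qquad L(p)=\ln\frac1{1-p},\qquad \alpha=\max_{0<p<1}\frac{p}{\sqrt{L(p)}}=0.638\dotsc,
\]
with $L(1)=\infty$. The maximum is attained at $\lambda=0.715\dotsc$. Kostochka \cite{Kos} and Thomason \cite{Th84} proved that graphs with no $K_t$ minor have average degree $O(D)$, and Thomason \cite{Th01} later showed that the largest possible value is $(\alpha+o(1))D$. Excluding a fixed bipartite subgraph lowers this by a power of $t$ \cite{KO05,KS,NPS}. Excluding a non-bipartite graph can only change the constant, and to our knowledge this constant has not been determined in any such case, even for triangle-free or bipartite graphs. We determine it for every hereditary class\footnote{A class is hereditary if it is closed under taking induced subgraphs.}.

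\begin{theorem}\label{T:ES}
Let $r\geq1$, and let $\mathcal P$ be a hereditary class which contains every $r$-colourable graph but not every $(r+1)$-colourable graph. The supremum of the average degrees of graphs in $\mathcal P$ with no $K_t$ minor is
\[
\left(\alpha\sqrt{1-1/r}+o(1)\right)t\sqrt{\ln t}.
\]
\end{theorem}

In particular, this is the answer when a fixed graph of chromatic number $r+1$ is forbidden, whether as a subgraph or only as an induced subgraph. For bipartite and for triangle-free graphs the constant is $\alpha/\sqrt2=0.451\dotsc$.

Bipartite clique minors, meaning $K_t$ minors of bipartite subgraphs, arise in the study of odd minors. Geelen, Gerards, Reed, Seymour and Vetta \cite{GGRSV} showed that Hadwiger number $(2\alpha+o(1))D$ forces one. Hickingbotham and Wood \cite{HW} showed that any minor of this average degree is enough. Wales \cite{Wales} found the exact threshold for the Hadwiger number, which is $(1+o(1))t\sqrt{\log_2t}$. We find the exact thresholds for the average degree of the graph, and for the average degree of a minor.

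\begin{theorem}\label{T:col}
For fixed $r\geq2$, the average degree needed to force an $r$-colourable subgraph with a $K_t$ minor is $\bigl(\alpha/\sqrt{1-1/r}+o(1)\bigr)t\sqrt{\ln t}$.
\end{theorem}

\begin{theorem}\label{T:nabla}
Let $\eps>0$ and let $t$ be large. Every graph with a minor of average degree at least $(1+\eps)t\sqrt{\log_2t}$ has a bipartite $K_t$ minor.
\end{theorem}

For $r=2$ the constant in Theorem~\ref{T:col} is $0.902\dotsc$, in place of $2\alpha=1.276\dotsc$. Wales's upper bound is the case of Theorem~\ref{T:nabla} in which the minor is complete, and his construction shows that the theorem is tight.

All three results follow from a description of graphs with no $K_t$ minor. For non-empty sets of vertices $A,B$, not necessarily disjoint, let $d(A,B)$ be the proportion of pairs in $A\times B$ which are adjacent. The \emph{weight} of a family of disjoint sets $V_1,\dotsc,V_k$ is
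\[
\sum_{i,j=1}^k|V_i||V_j|\,L\bigl(d(V_i,V_j)\bigr).
\]

\begin{theorem}\label{T:structure}
For every $\eps>0$ there is a $C$ such that the following holds for all $\eta\in(0,1]$ and $t>t_0(\eps,\eta)$. The vertices of any graph $G$ with no $K_t$ minor can be partitioned into pieces of size at most $CD$ so that
\begin{enumerate}[label=(\roman*)]
\item at most $\eps D|G|$ edges join different pieces, and
\item every family of disjoint subsets of one piece, each of size at least $\eta D$, has weight less than $(1+\eta)D^2$.
\end{enumerate}
\end{theorem}

Nothing more can be said at this scale. If pieces with $(m+o(1))D$ vertices, where $m>0$, converge to a graphon $W$, then
\begin{equation}\label{E:graphon}
m^2\int_{[0,1]^2}L(W)\leq1 .
\end{equation}
Conversely, every pair $(m,W)$ satisfying \eqref{E:graphon} is a limit of graphs with no $K_t$ minor. The closest earlier result is that of Thomason \cite{Th01} and Myers \cite{Myers}, that the \emph{extremal} graphs with no $K_t$ minor are essentially disjoint unions of quasi-random graphs. Theorem~\ref{T:structure} needs no assumption of extremality, which is why it can be used inside a restricted class.

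Wales also studied topological minors\footnote{We write $tcl(G)$ for the largest $t$ such that $G$ contains a subdivision of $K_t$.}. He proved that $tcl(G)\geq(\frac12+o(1))t^2$ forces a bipartite subgraph $H$ with $tcl(H)\geq t$, showed that $\frac12$ cannot be replaced by anything below $\frac14$, and conjectured that $\frac14$ is correct. We prove this conjecture.

\begin{theorem}\label{T:top}
Let $\eps>0$ and let $t$ be large. If $tcl(G)\geq(\frac14+\eps)t^2$, then $G$ has a bipartite subgraph $H$ with $tcl(H)\geq t$.
\end{theorem}

Our arguments do not determine the average degree which forces a subdivision of $K_t$, for which see \cite{KO06}.

\section{Inseparable sets}

In this section we prove Theorem~\ref{T:structure}. For $U\subseteq V(G)$, let $N(U)$ be the set of vertices outside $U$ with a neighbour in $U$.

\begin{definition}
A set $U\subseteq V(G)$ is \emph{$x$-inseparable} in $G$ if, for every set $S$ of at most $x$ vertices, $U\setminus S$ lies in a single component of $G-S$.
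\end{definition}

We first show that an inseparable set in a small graph cannot have large weight. The proof builds on Thomason's argument \cite{Th01} for the case of a single set. The random partition stratified by degree, and the use of reserved vertices to connect the parts, are his ideas.

\begin{lemma}\label{L:dense}
Let $C,\kappa>0$ and $\eta\in(0,1]$, and let $t$ be large. Suppose that $|G|\leq CD$ and that $U$ is $\kappa D$-inseparable in $G$. If $U$ contains disjoint sets $V_1,\dotsc,V_k$, each of size at least $\eta D$, whose weight is at least $(1+\eta)D^2$, then $G$ has a $K_t$ minor.
\end{lemma}

\begin{proof}
We may assume $\kappa\leq\eta/2$. Note that $k\leq C/\eta$. All implicit constants depend only on $C$, $\kappa$ and $\eta$.

We begin by truncating $L$. Let $L^*$ agree with $L$ up to the point where $L=2/\eta^2$, and follow the tangent line from there. Then $L^*\leq L$, and $L^*$ is convex, Lipschitz and at most $\Lambda=2/\eta^2+1$ on $[0,1]$. The weight is still at least $(1+\eta)D^2$ when computed with $L^*$, since any term which has changed is at least $2D^2$ by itself. Choose a constant $\rho\in(0,1)$ with $3\rho C<\eta/2$, so small that deleting at most $3\rho CD$ vertices from the sets $V_i$ leaves this truncated weight at least $(1+\eta/2)(1+2\rho)^2D^2$.

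Next we reserve some vertices. Each $u\in U$ has degree at least $\kappa D$, because either its neighbourhood separates it from another vertex of $U$, or it is adjacent to the rest of $U$. By Menger's theorem, any two non-adjacent vertices of $U$ are joined by more than $\kappa D$ internally disjoint paths. At least $\kappa D/2$ of these have at most $h=\lceil2C/\kappa\rceil$ internal vertices. Place each vertex of $G$ in a set $R$ independently with probability $\rho$, and put $\beta=\rho^h\kappa/4$. By Chernoff's bound we can fix $R$ with $|R|\leq2\rho CD$ such that
\begin{enumerate}[label=(\alph*)]
\item each vertex of $U$ has at least $\beta D$ neighbours in $R$, and
\item any two non-adjacent vertices of $U$ are joined by at least $\beta D$ internally disjoint paths, each with at most $h$ internal vertices, all in $R$.
\end{enumerate}

Let $s=\lceil(1+\rho)t\rceil$. Choose $V_i'\subseteq V_i\setminus R$ as large as possible with size a multiple of $s$, say $|V_i'|=\ell_is$. Put $\ell=\sum\ell_i$, so that $\ell\leq C\sqrt{\ln t}$. By the choice of $\rho$,
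\begin{equation}\label{E:weight}
\sum_{i,j}\ell_i\ell_jL^*\bigl(d(V_i',V_j')\bigr)\geq(1+\eta/2)\ln t .
\end{equation}

We now find $t$ pairwise adjacent sets. For a vertex $v$, define
\[
\varphi(v)=\sum_i\ell_iL^*\bigl(d(\{v\},V_i')\bigr)\in[0,\Lambda\ell].
\]
Order each $V_j'$ by decreasing $\varphi$, and cut it into $\ell_j$ consecutive blocks of size $s$. For a block $B$, let $\varphi_B$ be the minimum of $\varphi$ on $B$. This is at least the average of $\varphi$ on the next block of the same set, if there is one. Hence the sum of $\varphi_B$ over the blocks of $V_j'$ is at least $\ell_j$ times the average of $\varphi$ on $V_j'$, less $\Lambda\ell$. Convexity of $L^*$ and \eqref{E:weight} give
\begin{equation}\label{E:blocks}
\sum_B\varphi_B\geq(1+\eta/2)\ln t-k\Lambda\ell=(1+\eta/2-o(1))\ln t .
\end{equation}

Order each of the $\ell$ blocks uniformly at random, independently. For $1\leq a\leq s$, let $X_a$ consist of the $a$th vertex of every block. By the AM--GM inequality, the probability that a given vertex $v$ has no neighbour in $X_a$ is
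\[
\prod_B\bigl(1-d(\{v\},B)\bigr)\leq\prod_i\bigl(1-d(\{v\},V_i')\bigr)^{\ell_i}\leq e^{-\varphi(v)}.
\]
So if $Z_B$ is the proportion of $B$ with no neighbour in $X_a$, then $\mathbb E Z_B\leq e^{-\varphi_B}$. Call $X_a$ \emph{good} if $\sum_Be^{\varphi_B}Z_B\leq\ell\ln t$. By Markov's inequality, this fails with probability at most $1/\ln t$.

Condition on a good set $X_a$, and let $b\neq a$. The probability that there is no edge between $X_a$ and $X_b$ is at most
\[
\prod_B\frac{sZ_B}{s-1}\leq(2\ln t)^\ell\exp\Bigl(-\sum_B\varphi_B\Bigr)\leq t^{-1-\eta/2+o(1)}.
\]
Here we used AM--GM again, then \eqref{E:blocks} and the bound on $\ell$. Thus the expected number of sets which are not good, plus the expected number of non-adjacent pairs of good sets, is $o(t)$. For some outcome we can therefore discard $o(t)$ sets and retain $t$ sets which are pairwise adjacent.

Finally, we make these sets connected, one at a time. Suppose that fewer than $\beta D/2$ vertices of $R$ have been used. By (a), for any $Y\subseteq U$ some unused vertex of $R$ is adjacent to at least a proportion $\beta/(2C)$ of $Y$. We can thus greedily choose $O(\ln(\ell+1))$ unused vertices of $R$ which together dominate $X_a$. Pick a neighbour in $X_a$ of each, and join these neighbours in sequence, using edges or unused paths from (b). Adding the new vertices makes $X_a$ connected. All $t$ sets together use $O(t\ln\ln t)=o(D)$ vertices of $R$, so the process can be completed, and gives a $K_t$ minor.
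\end{proof}

To bound the size of the pieces we need small dense subgraphs. Call $e(G)/|G|$ the \emph{density} of $G$. The following is the case $\delta=1$ of a theorem of Norin, Postle and Song.

\begin{theorem}[{\cite[Theorem 2.4]{NPS}}]\label{T:NPS}
There is a constant $C_0$ such that for every $K>0$, every graph of density $x\geq C_0$ has either a minor of density at least $K$, or a subgraph with at most $C_0K^3/x^2$ vertices and density at least $x^2/(C_0K)$.
\end{theorem}

Mader \cite{Mader} proved that a graph of density $x$ has a subgraph of connectivity at least $x/2$. By \cite{Th01}, density $D$ forces a $K_t$ minor when $t$ is large. Taking $K=D$ above, we obtain the following.

\begin{lemma}\label{L:small}
For every $\eps>0$ there are $C_1,\beta>0$ such that, for large $t$, every graph with density at least $\eps D/8$ and no $K_t$ minor has a subgraph with at most $C_1D$ vertices and connectivity at least $\beta D$. \qed
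\end{lemma}

The first half of the next lemma is a standard argument going back to Mader. The second half shows that a large inseparable set would contain too many edges on a small set of vertices. Linking several dense subgraphs to obtain a minor is also a feature of \cite{Th01,NPS}, but here Lemma~\ref{L:dense} lets us do it with Menger's theorem alone.

\begin{lemma}\label{L:piece}
For every $\eps>0$ there is a $C$ such that the following holds for large $t$. Let $G$ have no $K_t$ minor, and let $U$ be an inclusion-minimal non-empty set with $|N(U)|\leq\eps D$. Then $U$ is $(\eps D/2)$-inseparable in $G_U=G[U\cup N(U)]$, and $|U|\leq CD$.
\end{lemma}

\begin{proof}
Suppose that $|S|\leq\eps D/2$, and that $V(G_U)\setminus S$ has a partition into sets $A,B$ which both meet $U$ and have no edges between them. By symmetry, assume $|A\cap N(U)|\leq\eps D/2$. Then $N(A\cap U)\subseteq S\cup(A\cap N(U))$ has size at most $\eps D$, contradicting minimality. So $U$ is inseparable as claimed.

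Take $C_1,\beta$ from Lemma~\ref{L:small}, and put $m=\lceil3/\beta^2\rceil$ and $C=\eps+2mC_1^2/\eps$. Suppose that $|U|>CD$. By minimality, each vertex of $U$ has degree more than $\eps D$. Let $G'$ be the spanning subgraph of $G_U$ whose edges are those with an end in $U$. It has at most $2|U|$ vertices and at least $\eps D|U|/2$ edges. After deleting any $mC_1^2D^2/2\leq\eps D|U|/4$ edges, its density is still at least $\eps D/8$.

We can therefore apply Lemma~\ref{L:small} repeatedly to find edge-disjoint subgraphs $H_1,\dotsc,H_m$ of $G'$, each with at most $C_1D$ vertices and connectivity at least $\beta D$. They may share vertices. Each has at least $\beta^2D^2/2$ edges. Each also has at least $\beta D$ vertices in $U$, as $N(U)$ is independent in $G'$.

Let $q=\lfloor\min(\beta,\eps/2)D/(2m)\rfloor$. Choose pairwise disjoint sets $A_0,\dotsc,A_m\subseteq U$, where $A_0\subseteq V(H_1)$ has size $mq$, and $A_i\subseteq V(H_i)$ has size $q$ for $i\geq1$. Since $U$ is inseparable, Menger's theorem gives $mq$ disjoint paths from $A_1\cup\dotsb\cup A_m$ to $A_0$.

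Put $X=\bigcup V(H_i)$. Form a graph $J$ on $X$ from $\bigcup H_i$ as follows: whenever a segment of one of the paths meets $X$ precisely in its two ends, join those ends by an edge. Then $J$ is a minor of $G$. If fewer than $q$ vertices are deleted from $J$, then each $H_i$ remains connected, and one of the $q$ paths starting in $A_i$ still joins it to $H_1$. Hence $X$ is $(q-1)$-inseparable in $J$.

Now $\beta D\leq|X|\leq mC_1D$. Since $L(p)\geq p$, the family consisting of the single set $X$ has weight at least $2e(J)\geq m\beta^2D^2\geq3D^2$. Lemma~\ref{L:dense}, with $\eta=\min(\beta,1)$, gives a $K_t$ minor in $J$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:structure}]
Choose a minimal non-empty set $U$ with $|N(U)|\leq\eps D$; one exists because $N(V(G))$ is empty. Make $U$ a piece, delete it, and repeat in the remaining graph. At most $\eps D|U|$ edges join $U$ to later pieces, which gives (i). Lemma~\ref{L:piece} bounds the size of $U$, and allows us to apply Lemma~\ref{L:dense} to $G_U$. This gives (ii).
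\end{proof}

\section{Proof of the lower bounds}

The constructions are random. We adapt the calculation of Bollob\'as, Catlin and Erd\H{o}s \cite{BCE} to unequal edge probabilities.

\begin{lemma}\label{L:random}
Let $C>0$ and $\eps\in(0,1)$, and let $t$ be large. Let $G$ be a random graph on $n\leq CD$ vertices, in which each pair $uv$ is an edge independently with probability $p_{uv}$. If the sum of $L(p_{uv})$ over ordered pairs of distinct vertices is at most $(1-\eps)D^2$, then $G$ has a $K_t$ minor with probability at most $\exp(-t^{1+\eps/2})$.
\end{lemma}

\begin{proof}
Fix disjoint sets $X_1,\dotsc,X_t$, and let $x_{ab}$ be the sum of $L(p_{uv})$ over $X_a\times X_b$. There is no edge between $X_a$ and $X_b$ with probability $e^{-x_{ab}}$, and these events are independent for $a<b$. The average of the $x_{ab}$ is at most $(1-\eps)\frac{t}{t-1}\ln t$. By convexity, $\sum_{a<b}e^{-x_{ab}}\geq t^{1+\eps}/5$. So the sets are pairwise adjacent with probability at most $\exp(-t^{1+\eps}/5)$. There are at most $(t+1)^n=\exp(O(t\ln^{3/2}t))$ choices of the sets, and the result follows.
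\end{proof}

The lower bound in Theorem~\ref{T:ES} is trivial for $r=1$. Let $r\geq2$ and $\eps\in(0,1)$, and let $n$ be the largest multiple of $r$ with
\[
(1-1/r)\,n^2L(\lambda)\leq(1-\eps)D^2 .
\]
Take a balanced complete $r$-partite graph on $n$ vertices, and keep each edge independently with probability $\lambda$. The result is $r$-colourable. With high probability it has no $K_t$ minor, by Lemma~\ref{L:random}, and has average degree
\[
(1+o(1))(1-1/r)\lambda n=\bigl(\sqrt{1-\eps}+o(1)\bigr)\alpha\sqrt{1-1/r}\,D .
\]
Letting $\eps\to0$ proves the lower bound in Theorem~\ref{T:ES}.

For Theorem~\ref{T:col}, take $G(n,\lambda)$ with the same $n$. Any assignment of $r$ colours to the vertices gives different colours to at most $(1-1/r)n^2$ ordered pairs. Lemma~\ref{L:random} therefore applies to the subgraph of properly coloured edges. There are only $r^n=\exp(O(D))$ assignments, so with high probability no $r$-colourable subgraph has a $K_t$ minor. The average degree is $(1+o(1))\lambda n=(\sqrt{1-\eps}+o(1))\alpha D/\sqrt{1-1/r}$, as required.

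The lemma also realises every pair $(m,W)$ satisfying \eqref{E:graphon}. Take $n=\lfloor(1-\eps)mD\rfloor$, divide $[0,1]$ into equal intervals $I_1,\dotsc,I_n$, and let $p_{uv}$ be the average of $W$ on $I_u\times I_v$. The hypothesis of the lemma holds by Jensen's inequality, and the random graphs converge to $W$. Now let $\eps\to0$ slowly.

\section{Proof of the upper bounds}

We use three standard facts about graphons, for which see \cite{Lovasz}. Every sequence of graphs with order tending to infinity has a subsequence converging to a graphon $W$. The density of each fixed induced subgraph converges along this subsequence. Finally, the graphs can be labelled so that they converge to $W$ in cut norm.

\begin{lemma}\label{L:limit}
Let $G_1,G_2,\dotsc$ be graphs induced by pieces in Theorem~\ref{T:structure}, with parameters $t_j\to\infty$ and $\eta_j\to0$. If $|G_j|/(t_j\sqrt{\ln t_j})\to m>0$ and $G_j$ converges to $W$, then \eqref{E:graphon} holds.
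\end{lemma}

\begin{proof}
Divide $[0,1]$ into $2^i$ equal intervals, and let $W_i$ be obtained by averaging $W$ on each product of two intervals. We can partition $V(G_j)$ into $2^i$ nearly equal sets whose densities converge to the values of $W_i$. Property (ii) gives $m^2\int L(W_i)\leq1$. As $W_i\to W$ almost everywhere, Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ES}]
Fix an $(r+1)$-colourable graph $F\notin\mathcal P$, and let $\eps>0$. Suppose that for arbitrarily large $t$ some graph in $\mathcal P$ has no $K_t$ minor and has average degree at least $(\alpha\sqrt{1-1/r}+3\eps)D$.

Apply Theorem~\ref{T:structure}, with $\eta\to0$ slowly. By (i), some piece has average degree at least $(\alpha\sqrt{1-1/r}+\eps)D$. Its size lies between $\eps D$ and $CD$. Passing to a subsequence, we may assume that these pieces have $(m+o(1))D$ vertices and converge to a graphon $W$. Then \eqref{E:graphon} holds, and
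\begin{equation}\label{E:degree}
m\int W\geq\alpha\sqrt{1-1/r}+\eps .
\end{equation}

The pieces have no induced copy of $F$, so
\[
\int_{[0,1]^{V(F)}}\ \prod_{ab\in E(F)}W(x_a,x_b)\prod_{ab\notin E(F)}\bigl(1-W(x_a,x_b)\bigr)=0,
\]
where both products are over pairs of distinct vertices. By \eqref{E:graphon} we have $W<1$ almost everywhere. Hence the first product alone vanishes almost everywhere.

Let $s$ be the measure of $\{W>0\}$. Choose $N$ independent uniform points of $[0,1]$, and join two of them if $W$ is positive on that pair. This graph has $s\binom N2$ edges in expectation, and almost surely has no copy of $F$ as a subgraph. Letting $N\to\infty$, the Erd\H{o}s--Stone theorem gives $s\leq1-1/r$.

By the definition of $\alpha$ we have $W^2\leq\alpha^2L(W)$. The Cauchy--Schwarz inequality and \eqref{E:graphon} now give
\[
\Bigl(m\int W\Bigr)^2\leq sm^2\int W^2\leq s\alpha^2m^2\int L(W)\leq(1-1/r)\alpha^2,
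\]
which contradicts \eqref{E:degree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:col}]
A random colouring shows that every graph has a spanning $r$-colourable subgraph with at least a proportion $1-1/r$ of its edges. Apply Theorem~\ref{T:ES} to this subgraph, with $\mathcal P$ the class of $r$-colourable graphs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nabla}]
Let $H$ be a minor of $G$, represented by disjoint trees $T_v$ for $v\in V(H)$, together with one edge of $G$ for each edge of $H$. As in \cite{HW,Wales}, we properly $2$-colour each tree and keep those edges of $H$ whose representatives have ends of different colours. The resulting spanning subgraph $B$ of $H$ is a minor of a bipartite subgraph of $G$. Choose the colourings to maximise $e(B)$, and suppose that $B$ has no $K_t$ minor.

Apply Theorem~\ref{T:structure} to $B$, with both $\eps$ and $\eta$ equal to a small constant $\xi$. For a piece $U$, write $e_H(U)$ and $\partial_H(U)$ for the numbers of edges of $H$ inside $U$ and leaving $U$, and similarly for $B$. Swapping the colours on all the trees in $U$ cannot increase $e(B)$, so $\partial_H(U)\leq2\partial_B(U)$. Swapping each of these trees independently with probability $\frac12$ cannot increase $e(B)$ in expectation, so $e_H(U)\leq2e_B(U)+2\partial_B(U)$.

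Put $p_U=2e_B(U)/|U|^2$. Using also $2e_H(U)\leq|U|^2$, we get
\begin{equation}\label{E:signed}
2e(H)=\sum_U\bigl(2e_H(U)+\partial_H(U)\bigr)\leq\sum_U|U|^2\min(2p_U,1)+12\xi D|H| .
\end{equation}
The function $L(p)/p^2=1/p+1/2+p/3+\dotsb$ is decreasing on $(0,\frac12]$, since its derivative is at most $-p^{-2}+(1-p)^{-1}$. It follows that $\min(2p,1)^2\leq L(p)/\ln2$ for all $p\in[0,1]$. If $|U|\geq\xi D$, then (ii) gives $|U|^2L(p_U)\leq(1+\xi)D^2$, and so
\[
|U|\min(2p_U,1)\leq(1+\xi)D/\sqrt{\ln2}.
\]
This bound is trivial for smaller pieces. By \eqref{E:signed}, the average degree of $H$ is at most $(1+13\xi)t\sqrt{\log_2t}$. Taking $\xi<\eps/13$ proves the theorem.
\end{proof}

\section{Results for topological minors}

Give each edge $uv$ of $K_n$ a sign $s(uv)\in\{\pm1\}$, and let the sign of a path be the product of the signs of its edges. A subdivision of $K_t$ in $K_n$, with branch set $X$, is \emph{balanced} if there is a map $\sigma\colon X\to\{\pm1\}$ such that the path between any $u,v\in X$ has sign $\sigma(u)\sigma(v)$. This is Wales's notion of an RB-bipartite subdivision, and the first lemma is essentially \cite[Lemma 4.2]{Wales}.

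\begin{lemma}\label{L:short}
Let $u\neq v$, let $\tau\in\{\pm1\}$, and let $T$ be a set of $t$ other vertices. Either there is a $u$--$v$ path of sign $\tau$ with one or two internal vertices, all in $T$, or $T$ spans a balanced $K_t$.
\end{lemma}

\begin{proof}
If there is no such path, then $s(wv)=-\tau s(uw)$ for all $w\in T$. The paths $uww'v$ then show that $s(ww')=s(uw)s(uw')$ for all distinct $w,w'\in T$. Take $\sigma(w)=s(uw)$.
\end{proof}

Let $s_u\in\{\pm1\}^n$ be the vector with entries $s_u(w)=s(uw)$, where $s_u(u)=1$. We use the inner product $\langle x,y\rangle=\frac1n\sum_wx(w)y(w)$. For a non-empty set $A$, let $b_A$ be the average of $s_u$ over $u\in A$. Call $A$ \emph{$\delta$-uniform} if the average of $|\langle s_u-b_A,s_v-b_A\rangle|$ over $(u,v)\in A^2$ is at most $\delta$.

\begin{lemma}\label{L:uniform}
For every $\delta>0$ there is a $c>0$ such that every non-empty set $A$ has a $\delta$-uniform subset of size at least $c|A|$.
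\end{lemma}

\begin{proof}
Suppose that $A$ is not $\delta$-uniform, and write $g_u=s_u-b_A$. For some $v$, the average of $|\langle g_u,g_v\rangle|$ over $u\in A$ exceeds $\delta$, while the average of $\langle g_u,g_v\rangle$ is zero. Split $A$ into $A_1$ and $A_2$ according to whether $\langle g_u,g_v\rangle>0$, and put $\theta_i=|A_i|/|A|$. Since $\|g_v\|\leq2$, we have $\theta_i\|b_{A_i}-b_A\|>\delta/4$ for both $i$. Thus $\theta_i>\delta/8$, and
\[
\sum_i\theta_i\|b_{A_i}\|^2=\|b_A\|^2+\sum_i\theta_i\|b_{A_i}-b_A\|^2>\|b_A\|^2+\delta^2/16 .
\]
Replace $A$ by a part $A_i$ with $\|b_{A_i}\|^2>\|b_A\|^2+\delta^2/16$. This can happen at most $16/\delta^2$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:top}]
We may assume $\eps\leq\frac12$. Let $n=\lceil(\frac14+\eps)t^2\rceil$, so $n\leq t^2$. Take a subdivision of $K_n$ in $G$, and give an edge of $K_n$ sign $+1$ if its path has even length and $-1$ otherwise. A balanced subdivision of $K_t$ in $K_n$ corresponds to a bipartite one in $G$, so it is enough to find the former.

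Put $\eta=\eps/16$ and $\delta=\eta^4\eps/40$. Let $A$ be a $\delta$-uniform set with $|A|=\Omega(n)$, and let $X'$ be a random subset of $A$ of any given size at most $t$. The expectation of the following sum is at most $(1+o(1))\delta t^2+4t$, so with probability at least $\frac45$,
\begin{equation}\label{E:gram}
\sum_{u,v\in X'}|\langle s_u-b_A,s_v-b_A\rangle|\leq10\delta t^2 .
\end{equation}
Assume that \eqref{E:gram} holds. Let $O$ be any set of vertices, and suppose that the vectors $s_u$, for $u$ in some $Y\subseteq X'$, all have the same restriction $y$ to $O$. Expanding $\|\sum_{u\in Y}(s_u-b_A)\|^2$ gives $|Y|^2\sum_{w\in O}(y(w)-b_A(w))^2\leq10\delta t^4$. Hence
\begin{equation}\label{E:twins}
\sum_{w\in O}(y(w)-b_A(w))^2\geq\eta^2\eps t^2/4\quad\Longrightarrow\quad|Y|\leq\eta t .
\end{equation}

We now choose $X$ and $\sigma$. Call a pair $uv$ in $X$ \emph{direct} if $s(uv)=\sigma(u)\sigma(v)$; such a pair will be joined by its edge. Let $Q=\{w:|b_A(w)|>1-\eta\}$.

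\emph{Case 1: $|Q|\leq\eps t^2/4$.} Take $X\subseteq A$ of size $t$ satisfying \eqref{E:gram}. Choose $\sigma$ so that at least half of the pairs are direct, as a random choice shows is possible. Call the other pairs \emph{active}.

\emph{Case 2: $|Q|>\eps t^2/4$.} By Lemma~\ref{L:uniform}, there are a sign $\tau$ and a $\delta$-uniform set $A'$ of size $\Omega(n)$ such that $\tau b_A(w)>1-\eta$ for all $w\in A'$. Choose a random $X_1\subseteq A$ of size $\lceil t/2\rceil$, and then a random $X_2\subseteq A'\setminus X_1$ of size $\lfloor t/2\rfloor$. Let $X=X_1\cup X_2$, with $\sigma=1$ on $X_1$ and $\sigma=\tau$ on $X_2$.

For each $w\in A'$, we have $s_u(w)\neq\tau$ for at most a proportion $\eta/2$ of the vertices $u\in A$. So the expected number of pairs between $X_1$ and $X_2$ which are not direct is at most $(1+o(1))\eta t^2/8$. Removing $X_1$ from $A'$ affects the expectation used for \eqref{E:gram} only by a factor $1+o(1)$. We can therefore fix $X_1,X_2$ so that there are at most $\eta t^2$ such pairs, and so that \eqref{E:gram} holds both for $X_1\subseteq A$ and for $X_2\subseteq A'$. Call a pair \emph{active} if it is not direct and lies within $X_1$ or within $X_2$.

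In either case there are at most $t^2/4$ active pairs. Greedily join active pairs by paths of length two with the required sign, using distinct middle vertices outside $X$, until no more can be joined. Let $O$ be the set of unused vertices outside $X$, so $|O|\geq3\eps t^2/4$. If an active pair $uv$ has not been joined, then $s_v=-\sigma(u)\sigma(v)s_u$ on $O$. Divide $X$ (in Case 2, each of $X_1$ and $X_2$) into classes according to the restriction of $s_u$ to $O$.

In Case 1 we have $|O\setminus Q|\geq\eps t^2/2$, so every class has size at most $\eta t$ by \eqref{E:twins}. Each vertex then lies in at most $2\eta t$ unjoined active pairs, and there are at most $\eta t^2$ such pairs in all.

In Case 2, an unjoined active pair has its ends in classes with opposite restrictions $y$ and $-y$. For any real $b$ we have $(1-b)^2+(-1-b)^2\geq2$, so \eqref{E:twins} shows that one of any two opposite classes has size at most $\eta t$. Again there are at most $\eta t^2$ unjoined active pairs.

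Thus at most $2\eta t^2$ pairs in $X$ are neither direct nor joined. Join them in turn using Lemma~\ref{L:short}. This takes at most $4\eta t^2=\eps t^2/4$ vertices of $O$, so at least $t$ unused vertices are always available. Either the lemma produces a balanced $K_t$ at some stage, or we complete a balanced subdivision with branch set $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCE} B.~Bollob\'as, P.~A.~Catlin and P.~Erd\H{o}s, Hadwiger's conjecture is true for almost every graph, \emph{European J. Combin.} 1 (1980), 195--199.

\bibitem{ES} P.~Erd\H{o}s and A.~H.~Stone, On the structure of linear graphs, \emph{Bull. Amer. Math. Soc.} 52 (1946), 1087--1091.

\bibitem{GGRSV} J.~Geelen, B.~Gerards, B.~Reed, P.~Seymour and A.~Vetta, On the odd-minor variant of Hadwiger's conjecture, \emph{J. Combin. Theory Ser. B} 99 (2009), 20--29.

\bibitem{HW} R.~Hickingbotham and D.~R.~Wood, Structural properties of bipartite subgraphs, arXiv:2106.12099.

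\bibitem{Kos} A.~V.~Kostochka, Lower bound of the Hadwiger number of graphs by their average degree, \emph{Combinatorica} 4 (1984), 307--316.

\bibitem{KS} M.~Krivelevich and B.~Sudakov, Minors in expanding graphs, \emph{Geom. Funct. Anal.} 19 (2009), 294--331.

\bibitem{KO05} D.~K\"uhn and D.~Osthus, Complete minors in $K_{s,s}$-free graphs, \emph{Combinatorica} 25 (2005), 49--64.

\bibitem{KO06} D.~K\"uhn and D.~Osthus, Extremal connectivity for topological cliques in bipartite graphs, \emph{J. Combin. Theory Ser. B} 96 (2006), 73--99.

\bibitem{Lovasz} L.~Lov\'asz, \emph{Large Networks and Graph Limits}, American Mathematical Society, 2012.

\bibitem{Mader} W.~Mader, Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte, \emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972), 86--97.

\bibitem{Myers} J.~S.~Myers, Graphs without large complete minors are quasi-random, \emph{Combin. Probab. Comput.} 11 (2002), 571--585.

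\bibitem{NPS} S.~Norin, L.~Postle and Z.-X.~Song, Breaking the degeneracy barrier for coloring graphs with no $K_t$ minor, \emph{Adv. Math.} 422 (2023), 109020; arXiv:1910.09378.

\bibitem{Th84} A.~Thomason, An extremal function for contractions of graphs, \emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984), 261--265.

\bibitem{Th01} A.~Thomason, The extremal function for complete minors, \emph{J. Combin. Theory Ser. B} 81 (2001), 318--338.

\bibitem{Wales} M.~Wales, Bipartite clique minors in graphs of large Hadwiger number, arXiv:2107.06716.

\end{thebibliography}

\end{document}
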